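\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand*{\G}{\mathbf{G}^{\Delta}}
\newcommand*{\GI}{\mathbf{GI}^{\Delta}}
\newcommand*{\CL}{\mathbf{Cl}}
\newcommand*{\Iso}{\mathrm{Iso}}
\newcommand*{\Q}{\mathbb{Q}}

\title{Interpolation for the extensions of first-order G\"odel logic with the projection operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which first-order G\"odel logics with the projection $\Delta$ enjoy interpolation.
Among all logics between the $[0,1]$-valued logic $\G$ and classical logic, exactly five enjoy Craig interpolation: classical logic, and the four logics obtained from $\G$ by declaring none, one, or both of the truth values $0$ and $1$ isolated.
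Exactly one more, the three-valued logic, enjoys deductive interpolation, and only classical logic enjoys Lyndon interpolation.
We first lift Sato's method of propositionalization to first-order logic, reducing Craig interpolation of the four infinite-valued logics to Craig's classical theorem.
We then use the same translation in the opposite direction to exclude every other logic.
\end{abstract}

\section{Introduction}

First-order G\"odel logic, axiomatized by Horn \cite{Hor69}, evaluates formulae in the real unit interval and reads the quantifiers as suprema and infima.
It is often equipped with the projection $\Delta$ \cite{Baa96}, which sends $1$ to $1$ and every other value to $0$.
We write $\G$ for the resulting logic.
Over chains, $\Delta$ and co-implication define each other, so $\G$ can also be read as a bi-intuitionistic predicate logic.
Every closed set $V$ with $\{0,1\} \subseteq V \subseteq [0,1]$ gives an extension $\G_V$ of $\G$, which depends on the topology of $V$ (cf.\ \cite{BPZ07,BP19}).
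One may also extend $\G$ by arbitrary axiom schemes.

Interpolation is well understood at the propositional level.
Maksimova \cite{Mak77} proved that exactly seven intermediate logics enjoy the Craig interpolation property (CIP), and Baaz and Veith \cite{BV99} treated propositional fuzzy logics, including those with $\Delta$.
Quantifiers change the picture: CIP fails in constant domain intuitionistic logic \cite{MOU13} and in bi-intuitionistic predicate logic \cite{OB24}.
The interpolation problem for first-order G\"odel logics has a long history (cf.\ \cite{AB17,BGG18}).
For the language with $\Delta$, the closest earlier works are the following.
\begin{itemize}
  \item Baaz and Lolic \cite{BL20} reduced first-order interpolation to propositional interpolation for finitely-valued lattice-based logics. This covers $\G_V$ for finite $V$.
  \item Khatami, Pourmahdian, and Tavana \cite{KPT23} state CIP of $\G$ for relational languages, with a model-theoretic argument. We claim no priority for this case, although our proof does not depend on theirs.
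\end{itemize}
To our knowledge, the problem has remained open for the other infinite-valued extensions of $\G$, as has the Lyndon interpolation property (LIP) of $\G$ itself.

We solve the problem for all extensions at once, with no assumption of completeness or axiomatizability, and also for the deductive interpolation property (DIP).
Consider the axioms
\[
  \Iso_0 \colon\ \forall x \neg\neg P(x) \to \neg\neg \forall x P(x),
  \qquad
  \Iso_1 \colon\ \Delta \exists x P(x) \to \exists x \Delta P(x).
\]

\begin{theorem*}
  Let $L$ be a logic between $\G$ and classical logic $\CL$.
  \begin{enumerate}
    \item $L$ enjoys CIP iff it is one of $\G$, $\G + \Iso_0$, $\G + \Iso_1$, $\G + \Iso_0 + \Iso_1$, and $\CL$.
    \item $L$ enjoys DIP iff it is one of these five or the three-valued logic $\G_3$.
    \item $L$ enjoys LIP iff $L = \CL$.
  \end{enumerate}
\end{theorem*}

In particular, $\G_V$ enjoys CIP iff either $V = \{0,1\}$, or $V$ is uncountable and each of $0$ and $1$ is an isolated point or a condensation point of $V$.
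The theorem holds both with and without function symbols.
Our interpolants contain $\Delta$, and we make no claim about the language without it.

The method comes from Sato's \emph{propositionalization} \cite{Sat25}.
To prove interpolation for some nonnormal modal logics, Sato names modal formulae by fresh atoms, translates the two sides of an implication by a pair of maps $(\flat,\sharp)$, interpolates in classical logic, and substitutes the formulae back.
The central step is an emulation theorem, saying that the translated implication is classically valid, and it is proved there by cut elimination.
We follow the same plan with fresh predicate symbols.
The new difficulty is that a supremum taken in one signature may cease to be a supremum once the truth values of the other signature are added.
We overcome it by matching two models so that they define a common set only when the common signature already defines it.

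Section \ref{sec:prelim} fixes the definitions and recalls the classical facts we need.
Section \ref{sec:skeleton} attaches a classical structure to each many-valued model, and Section \ref{sec:method} gives the first-order form of Sato's method.
In Section \ref{sec:cip} we prove the emulation theorem and obtain CIP of the four infinite-valued logics.
In Section \ref{sec:dip} we show that at most six logics enjoy DIP.
Section \ref{sec:class} refutes LIP and completes the classification.

\section{Preliminaries} \label{sec:prelim}

Formulae are built from predicate and function symbols by $\bot$, $\land$, $\lor$, $\to$, $\Delta$, $\forall$, and $\exists$.
There is no equality symbol, in classical formulae either.
Nullary predicate symbols are called \emph{letters}.
Signatures are countable, and we assume that fresh symbols are always available.
Besides the usual $\neg$ and $\top$, we use the abbreviations
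\[
  \alpha \sqsubseteq \beta := \Delta(\alpha \to \beta), \qquad \alpha \sqsubset \beta := \neg\Delta(\beta \to \alpha).
\]

\subsection{The logic $\G$ and its extensions}

A \emph{chain} is a linear order with a least element $0$ and a greatest element $1 \neq 0$.
An \emph{embedding} of chains is a strictly increasing map preserving $0$ and $1$.

\begin{definition} \label{def:model}
  A \emph{structure} $M$ consists of a nonempty domain $D$, a chain $C$, an operation on $D$ for each function symbol, and a map $D^k \to C$ for each $k$-ary predicate symbol.
  An \emph{instance} $\alpha(\bar a)$ is a formula with elements of $D$ assigned to its free variables.
  Instances are evaluated as follows.
  \begin{itemize}
    \item $\bot$ is $0$, $\land$ is the minimum, and $\lor$ is the maximum.
    \item $u \to v$ is $1$ if $u \le v$, and $v$ otherwise.
    \item $\Delta u$ is $1$ if $u = 1$, and $0$ otherwise.
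    \item $\exists$ is the supremum and $\forall$ is the infimum in $C$.
  \end{itemize}
  We call $M$ a \emph{model} if all the required suprema and infima exist.
  The set of values of instances is then denoted by $C_M$.
\end{definition}

These are the safe structures of \cite{Haj98,HC06}.
Replacing $C$ by $C_M$ changes no value.
We often write an instance for its value.
A sentence is \emph{true} if its value is $1$, and two models are \emph{equivalent} if they make the same sentences true.
A formula is \emph{crisp} if it takes no values other than $0$ and $1$.
Thus $\alpha \sqsubseteq \beta$ and $\alpha \sqsubset \beta$ are crisp, and they express $\alpha \le \beta$ and $\alpha < \beta$.
A subset of $D^k$ is \emph{definable} if it is defined by a crisp formula with parameters.

Let $D'$ be a set on which the function symbols are interpreted, and let $\pi \colon D' \to D$ be a surjection commuting with them.
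Composing the predicates of $M$ with $\pi$ gives the \emph{pullback} of $M$.
By induction, $\alpha(\bar a)$ has the same value there as $\alpha(\pi \bar a)$ has in $M$.

\begin{definition}
  A \emph{G\"odel set} is a closed set $V$ with $\{0,1\} \subseteq V \subseteq [0,1]$.
  We denote by $\G_V$ the set of formulae whose instances have value $1$ in all $V$-valued structures.
  We put $\G = \G_{[0,1]}$, $\G_3 = \G_{\{0,1/2,1\}}$, and $\CL = \G_{\{0,1\}}$.

  A \emph{logic} is a set $L$ with $\G \subseteq L \subseteq \CL$ that is closed under modus ponens, generalization, the rule $\alpha / \Delta\alpha$, and substitution of formulae, possibly with additional free variables, for predicate symbols.
  An \emph{$L$-model} is a model in which all sentences of $L$ in its signature are true.
\end{definition}

Every $\G_V$ is a logic, and every two-valued model is an $L$-model.
By closure under substitution, an $L$-model remains an $L$-model when we take a reduct, rename predicate symbols, or add predicates defined by formulae with parameters.
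We use these operations freely.

\begin{definition}
  For $X \subseteq \{0,1\}$, let $V_X = \{0,1\} \cup [a_X, b_X]$.
  Here $a_X = 1/3$ if $0 \in X$ and $a_X = 0$ otherwise, while $b_X = 2/3$ if $1 \in X$ and $b_X = 1$ otherwise.
  We put $\GI_X = \G_{V_X}$.
\end{definition}

The axiom $\Iso_i$ belongs to $\G_V$ iff $i$ is isolated in $V$, so these four logics are distinct.
Proposition \ref{prop:axioms} will show that they are the four infinite-valued logics of the introduction.

\subsection{Three interpolation properties}

\begin{definition}
  Let $L$ be a logic, and let $\varphi$ and $\psi$ range over sentences.
  A sentence is \emph{common} if each of its predicate and function symbols occurs in both $\varphi$ and $\psi$.
  \begin{itemize}
    \item $L$ enjoys \emph{CIP} if, whenever $\varphi \to \psi \in L$, there is a common $\chi$ with $\varphi \to \chi \in L$ and $\chi \to \psi \in L$.
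    \item $L$ enjoys \emph{LIP} if such a $\chi$ can be chosen so that each predicate symbol occurring positively (negatively) in it occurs positively (negatively) in both $\varphi$ and $\psi$.
    An occurrence is positive if it lies in the antecedents of an even number of implications, and negative otherwise.
    \item $L$ enjoys \emph{DIP} if, whenever $\Delta\varphi \to \psi \in L$, there is a common $\chi$ with $\Delta\varphi \to \chi \in L$ and $\Delta\chi \to \psi \in L$.
  \end{itemize}
\end{definition}

LIP implies CIP, and CIP implies DIP because $\Delta\chi \to \chi \in L$.
From classical logic we use compactness, the L\"owenheim--Skolem theorem, the existence of $\omega$-saturated elementary extensions, and the next two facts.

\begin{fact}[\cite{Cra57,Lyn59}; see \cite{Wer21} for function symbols] \label{fact:craig}
  Classical first-order logic without equality enjoys LIP, and hence CIP.
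\end{fact}

\begin{fact}[\cite{BS76}] \label{fact:recsat}
  Every countable classical structure in a computable signature has a countable elementary extension that is \emph{recursively saturated}.
  That is, every computable set of formulae, in finitely many free variables and with finitely many parameters, is realized in it whenever it is finitely satisfiable in it.
\end{fact}

\subsection{Embeddings of countable chains}

\begin{definition}
  Let $B$ be a chain and $E \subseteq B \setminus \{0,1\}$. We put
  \[
    \partial E = \bigl\{ u \in E \bigm| u = \sup\{ e \in E \mid e < u \} = \inf\{ e \in E \mid e > u \} \bigr\}.
  \]
  We say that $E$ is \emph{self-dense} if $\partial E = E \neq \emptyset$.
  We say that $E$ is \emph{$X$-spread} if it is infinite, $\inf E = 0$ in case $0 \notin X$, and $\sup E = 1$ in case $1 \notin X$.
\end{definition}

The operation $\partial$ is monotone.
The set $\Q \cap (a_X,b_X)$ is self-dense and $X$-spread in $V_X$.
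The following argument is standard (cf.\ \cite{Hor69,BPZ07}).

\begin{proposition} \label{prop:embed}
  Let $C$ be a countable chain and $E$ a countable self-dense subset of a chain $B$.
  There is an embedding $h \colon C \to B$ with range in $E \cup \{0,1\}$ that has the following properties and their order duals.
  \begin{enumerate}
    \item If $c \neq 0$ has no immediate predecessor, then each element of $E$ below $h(c)$ is below $h(c')$ for some $c' < c$.
    \item $h$ preserves the supremum of a nonempty set, except possibly when this supremum is $1$ and is not attained. There is no exception if $\sup E = 1$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Insert a copy of $\Q$ between any two adjacent elements of $C$.
  The resulting chain and $E \cup \{0,1\}$ are both countable and dense, so they are isomorphic.
  Let $h$ be the restriction of an isomorphism to $C$.
  If $c$ is as in (1), no copy of $\Q$ is inserted immediately below $c$, and (1) follows.

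  Every embedding preserves attained suprema.
  If $c = \sup S$ is not attained, then by (1) the set $h[S]$ is cofinal among the elements of $E$ below $h(c)$.
  These elements have supremum $h(c)$ if $h(c) \in E$, and also if $h(c) = 1 = \sup E$.
\end{proof}

\begin{definition}
  Let $M$ be a model.
  A value $u$ is a \emph{proper supremum} of $M$ if $u = \exists y\,\alpha(\bar a,y)$ for some $\alpha$ and $\bar a$ such that $\alpha(\bar a,d) < u$ for all $d$.
  \emph{Proper infima} are defined dually.
  An embedding $h \colon C_M \to B$ is \emph{faithful} if it preserves all the suprema and infima that evaluate quantifiers in $M$.
\end{definition}

If $h$ is faithful, composing the predicates of $M$ with $h$ gives a model.
By induction, the value of each instance there is the image of its value in $M$.

\section{The classical skeleton of a model} \label{sec:skeleton}

Following \cite{Sat25}, we introduce one fresh atom for each formula.
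This is also a many-valued form of Morleyization.

\begin{definition}
  For a signature $\tau$, the classical signature $\tau^c$ consists of the function symbols of $\tau$ and a fresh predicate symbol $p_\alpha$ for each $\tau$-formula $\alpha$.
  The arguments of $p_\alpha$ correspond to the free variables of $\alpha$.
  \begin{itemize}
    \item The \emph{skeleton} $M^c$ of a model $M$ has the same domain and functions as $M$, and $p_\alpha(\bar a)$ holds in it iff $\alpha(\bar a) = 1$.
    \item The \emph{standard substitution} $\sigma$ replaces each $p_\alpha(\bar t)$ by $\Delta\alpha(\bar t)$.
    \item $T(\tau)$ is the set of classical $\tau^c$-sentences that hold in all skeletons.
    For a logic $L$, we obtain $T_L(\tau)$ by adding $p_\lambda$ for every $\tau$-sentence $\lambda \in L$.
  \end{itemize}
\end{definition}

For each classical $\tau^c$-formula $\theta$, the formula $\sigma\theta$ is crisp, and it defines in $M$ the set that $\theta$ defines in $M^c$.

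\begin{proposition} \label{prop:skeleton}
  The classical models of $T(\tau)$ are exactly the skeletons of models.
  Those of $T_L(\tau)$ are exactly the skeletons of $L$-models.
\end{proposition}
\begin{proof}
  Let $K \models T(\tau)$.
  For instances over the domain of $K$, put $\alpha(\bar a) \preceq \beta(\bar b)$ iff $K \models p_{\alpha(\bar x) \to \beta(\bar y)}(\bar a,\bar b)$, where $\bar x$ and $\bar y$ are disjoint.
  Once the formulae involved are fixed, each statement below is expressed by a sentence that holds in all skeletons, and hence in $K$.
  \begin{itemize}
    \item $\preceq$ is independent of the choice of variables. It is a total preorder, in which $\bot$ is least, $\top$ is greatest, and $\top \not\preceq \bot$.
    \item The instance of $\alpha(\bar t(\bar x))$ at $\bar a$ is $\preceq$-equivalent to the instance of $\alpha(\bar y)$ at $\bar t(\bar a)$.
    \item The connectives act on the equivalence classes as in Definition \ref{def:model}.
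    \item $\exists y\,\alpha(\bar a,y) \preceq \beta(\bar b)$ iff $\alpha(\bar a,d) \preceq \beta(\bar b)$ for all $d$, and dually for $\forall$.
    \item $p_\alpha(\bar a)$ holds iff $\top \preceq \alpha(\bar a)$.
  \end{itemize}
  Take the chain of equivalence classes, and interpret $P(\bar a)$ by its own class.
  By induction, every instance evaluates to its own class.
  This gives a model with skeleton $K$.
  The remaining assertions are immediate.
\end{proof}

\begin{corollary} \label{cor:basic} \leavevmode
  \begin{enumerate}
    \item If each finite subset of a set of sentences is true in some model, then so is the whole set.
    \item Every model is equivalent to one with a countably infinite domain, and to one with an $\omega$-saturated skeleton.
    \item A $\tau$-sentence belongs to a logic $L$ iff it is true in all $L$-models of signature $\tau$.
  \end{enumerate}
\end{corollary}
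\begin{proof}
  For (1) and (2), apply the classical theorems to skeletons.
  A finite domain $D$ can first be replaced by $D \times \omega$, by a pullback.
  For (3), let $\varphi$ be true in all $L$-models.
  By (1), there is a sentence $\lambda \in L$ such that no model makes both $\lambda$ and $\neg\Delta\varphi$ true.
  Then $\Delta\lambda \to \varphi \in \G$, so $\varphi \in L$.
\end{proof}

\begin{proposition} \label{prop:axioms}
  A model is a $\GI_X$-model iff $0$ is not a proper infimum in case $0 \in X$, and $1$ is not a proper supremum in case $1 \in X$.
  Consequently, $\GI_X$ is the least logic containing $\Iso_i$ for all $i \in X$.
\end{proposition}
\begin{proof}
  The condition says that the universal closures of all substitution instances of $\Iso_i$, for $i \in X$, are true.
  So it is necessary, and it is invariant under equivalence.
  If a countable model satisfies it, Proposition \ref{prop:embed} gives a faithful embedding into $V_X$, so the model is a $\GI_X$-model.
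  The rest follows from Corollary \ref{cor:basic}.
\end{proof}

\section{Classicalization} \label{sec:method}

We now give the first-order form of the transfer theorem of \cite[Section 4]{Sat25}.
In this section and the next, $\tau_1$ and $\tau_2$ are the finite signatures of sentences $\varphi$ and $\psi$, and $\tau_0 = \tau_1 \cap \tau_2$.
Note that $\tau_1^c \cap \tau_2^c = \tau_0^c$.

The standard substitution produces only crisp formulae, whereas an interpolant may have to take intermediate values.
We therefore use one pair of translations for each of finitely many candidate values.

\begin{definition}
  Let $H$ be a finite set of $\tau_0$-sentences containing $\top$. For $\eta \in H$, put
  \[
    \varphi^\flat_\eta = \bigwedge_{\zeta \in H} (p_{\varphi \to \zeta} \to p_{\eta \to \zeta}),
    \qquad
    \psi^\sharp_\eta = p_{\eta \to \psi}.
  \]
  A logic $L$ \emph{admits classicalization} if, whenever $\varphi \to \psi \in L$, there is such an $H$ for which
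  \[
    T_L(\tau_1) \cup T_L(\tau_2) \models \varphi^\flat_\eta \to \psi^\sharp_\eta \qquad \text{for all } \eta \in H.
  \]
\end{definition}

\begin{theorem} \label{thm:transfer}
  A logic that admits classicalization enjoys CIP.
\end{theorem}
\begin{proof}
  Let $\varphi \to \psi \in L$, and take $H$ as in the definition.
  By compactness and Fact \ref{fact:craig}, for each $\eta \in H$ there is a $\tau_0^c$-sentence $\theta_\eta$ with
  \[
    T_L(\tau_1) \models \varphi^\flat_\eta \to \theta_\eta,
    \qquad
    T_L(\tau_2) \models \theta_\eta \to \psi^\sharp_\eta.
  \]
  Let $\chi = \bigvee_{\eta \in H} (\sigma\theta_\eta \land \eta)$, which is a $\tau_0$-sentence.

  In an $L$-model of signature $\tau_1$, choose $\eta \in H$ of least value subject to $\varphi \le \eta$.
  Then $\varphi^\flat_\eta$ holds in the skeleton, so $\sigma\theta_\eta = 1$ and $\varphi \le \eta \le \chi$.
  In an $L$-model of signature $\tau_2$, each $\eta \in H$ satisfies $\sigma\theta_\eta = 0$ or $\eta \le \psi$, so $\chi \le \psi$.
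  By Corollary \ref{cor:basic}, both $\varphi \to \chi$ and $\chi \to \psi$ belong to $L$.
\end{proof}

\begin{remark}
  The definition uses $T_L(\tau_1) \cup T_L(\tau_2)$ rather than $T_L(\tau_1 \cup \tau_2)$.
  The latter theory has axioms about formulae that mix the two signatures, and Craig's theorem cannot separate these.
  Showing that they are dispensable plays the role that cut elimination plays in \cite{Sat25}.
\end{remark}

\section{CIP of $\GI_X$} \label{sec:cip}

Let $L = \GI_X$.
Until Theorem \ref{thm:emulation}, we fix a countable recursively saturated model $K$ of $T_L(\tau_1) \cup T_L(\tau_2)$, with domain $D$.
Its reduct to $\tau_i^c$ is the skeleton of an $L$-model $M_i$.
We write $\bar a \sim \bar b$ if the tuples $\bar a$ and $\bar b$ satisfy the same $\tau_0^c$-formulae in $K$.

We shall glue $M_1$ and $M_2$ along a new correspondence between their elements.
It is built by the back-and-forth method for recursively saturated structures \cite{BS76}, with an additional diagonalization like that in the Chang--Makkai theorem.

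\begin{proposition} \label{prop:extend}
  Let $\bar a \sim \bar b$.
  \begin{enumerate}
    \item For each $c$ there is $d$ with $\bar a c \sim \bar b d$, and for each $d$ there is such a $c$.
    \item Let $Y_i \subseteq D^k$ be definable in $M_i$, for $i = 1,2$. Then at least one of the following holds:
    \begin{enumerate}
      \item there are $\bar c \in Y_1$ and $\bar d \notin Y_2$ with $\bar a \bar c \sim \bar b \bar d$;
      \item there is a $\tau_0^c$-formula $\theta$ such that $\theta(\bar a,\bar c)$ holds for all $\bar c \in Y_1$, and $\theta(\bar b,\bar d)$ holds only for $\bar d \in Y_2$.
    \end{enumerate}
  \end{enumerate}
\end{proposition}
\begin{proof}
  (1) Consider the formulae $\theta(\bar a,c) \leftrightarrow \theta(\bar b,y)$ for all $\tau_0^c$-formulae $\theta$.
  They form a computable set, which is finitely satisfiable because $\bar a \sim \bar b$.
  So it is realized. The other half is symmetric.

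  (2) Consider the conditions $\bar x \in Y_1$, $\bar y \notin Y_2$, and $\theta(\bar a,\bar x) \leftrightarrow \theta(\bar b,\bar y)$ for all $\tau_0^c$-formulae $\theta$.
  If they are realized, we have (a).
  Otherwise they are already unsatisfiable for finitely many $\theta_1,\dots,\theta_m$.
  Take the disjunction of those conjunctions $\pm\theta_1 \land \dots \land \pm\theta_m$ that hold of $\bar a \bar c$ for some $\bar c \in Y_1$.
  It satisfies (b).
\end{proof}

\begin{proposition} \label{prop:match}
  Let $\bar a_0 \sim \bar b_0$.
  There are a set $D^* \subseteq D \times D$, containing the pairs of corresponding entries of $\bar a_0$ and $\bar b_0$, and models $N_1$, $N_2$ with domain $D^*$, such that:
  \begin{enumerate}
    \item $N_i$ is a pullback of $M_i$ along the $i$-th projection;
    \item $N_1$ and $N_2$ agree on the function symbols of $\tau_0$, and the same $\tau_0$-instances have value $1$ in them;
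    \item every set definable in both $N_1$ and $N_2$ is defined by a crisp $\tau_0$-formula with parameters.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Starting from $\bar a_0 \sim \bar b_0$, we repeatedly extend a pair of finite tuples $\bar a \sim \bar b$.
  We schedule the following countably many tasks so that each is eventually performed.
  \begin{itemize}
    \item Put a given element of $D$ into $\bar a$, or into $\bar b$, using Proposition \ref{prop:extend} (1).
    \item Apply a function symbol of $\tau_0$ to given corresponding entries of $\bar a$ and $\bar b$, and append the two results. This preserves $\sim$.
    \item Given $Y_1$ and $Y_2$ as in Proposition \ref{prop:extend} (2), append tuples as in (a) if there are any.
  \end{itemize}
  Let $D^*$ consist of all pairs of corresponding entries that appear.
  Both projections $\pi_1, \pi_2 \colon D^* \to D$ are surjective.
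  Interpret the function symbols of $\tau_0$ coordinatewise, and those of $\tau_i \setminus \tau_0$ in any way that commutes with $\pi_i$.
  The pullbacks satisfy (1) and (2).

  A set definable in both has the form $Y = \pi_1^{-1}[Y_1] = \pi_2^{-1}[Y_2]$, with $Y_i$ definable in $M_i$.
  When $(Y_1,Y_2)$ was treated, (a) must have failed, since otherwise the two preimages would differ.
  So (b) held for some $\theta$.
  Take the pairs present at that stage as parameters.
  Then $\sigma\theta$ defines a set that contains $\pi_1^{-1}[Y_1]$ and is contained in $\pi_2^{-1}[Y_2]$, and this set is $Y$.
\end{proof}

Let $C_i = C_{N_i} = C_{M_i}$.
By (2), the values of $\tau_0$-instances are ordered in the same way in $C_1$ and $C_2$.
We identify them, so that they form a chain $C_0 = C_1 \cap C_2$.
A \emph{cut} is a downward closed subset of $C_0$, and the cut of $u \in C_i$ is $\gamma(u) = \{ c \in C_0 \mid c < u \}$.

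\begin{proposition} \label{prop:amalgam}
  There are a countable chain $C$ and faithful embeddings $e_i \colon C_i \to C$ that agree on $C_0$.
  Given $u_1 \in C_1 \setminus C_0$ and $u_2 \in C_2 \setminus C_0$ with the same cut, we may also require $e_2(u_2) < e_1(u_1)$.
\end{proposition}
\begin{proof}
  Let $I_i(\gamma)$ be the set of elements of $C_i \setminus C_0$ whose cut is $\gamma$.
  Call $\gamma$ \emph{shared} if both $I_1(\gamma)$ and $I_2(\gamma)$ are nonempty.

  \medskip\noindent\textbf{Claim 1.}
  \emph{If $\gamma$ is shared and $\eta(\bar y)$ is a $\tau_0$-formula, there are $s \in \gamma$ and $t \in C_0 \setminus \gamma$ with no value of $\eta$ strictly between them.}

  Take $w_i \in I_i(\gamma)$.
  The set $\{ \bar d \mid \eta(\bar d) \in \gamma \}$ is defined in $N_i$ by the condition $\eta(\bar y) < w_i$, for both $i$.
  So it is defined by a crisp $\tau_0$-formula $\delta$ with parameters.
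  Let $s = \exists \bar y (\delta \land \eta)$ and $t = \forall \bar y (\delta \lor \eta)$.
  Every value of $\eta$ is at most $s$ or at least $t$, and $s \le w_1 \le t$.
  The last two inequalities are strict, because $s,t \in C_0$ and $w_1 \notin C_0$.

  \medskip\noindent\textbf{Claim 2.}
  \emph{If $u$ is a proper supremum of $N_i$, then at least one of the following holds:
  \textup{(a)} for some $\tau_0$-formula $\eta$, the values of $\eta$ below $u$ have supremum $u$ in $C_i$;
  \textup{(b)} $I_i(\gamma(u))$ has an element below $u$.}

  We may work in $M_i$.
  Write $u = \exists y\,\alpha(\bar a,y)$, where the supremum is not attained, and suppose that (a) fails.
  Consider the following conditions on $y$, one for each $\tau_0$-formula $\eta$:
  \[
    \text{for all } \bar z, \text{ if } \eta(\bar z) < u \text{ then } \eta(\bar z) < \alpha(\bar a,y).
  \]
  They form a computable set of $\tau_i^c$-formulae with parameters $\bar a$.
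  For finitely many $\eta$, the values below $u$ have a common upper bound below $u$, which some $\alpha(\bar a,d)$ exceeds.
  So the set is finitely satisfiable, and some $d$ realizes it.
  The value $\alpha(\bar a,d)$ witnesses (b).

  \medskip\noindent\textbf{The chain $C$.}
  We insert a block $B(\gamma)$ into $C_0$ at each cut $\gamma$.  If $\gamma$ is not shared, let $B(\gamma) = I_1(\gamma) \cup I_2(\gamma)$.
  If it is shared, let $B(\gamma)$ be a copy of $\Q$.
  Only countably many blocks are nonempty.

  The map $e_i$ is the identity on $C_0$, and on $I_i(\gamma)$ for unshared $\gamma$.
  For shared $\gamma$, add two endpoints to $I_i(\gamma)$ and apply Proposition \ref{prop:embed} (1).
  We obtain a strictly increasing $e_i \colon I_i(\gamma) \to B(\gamma)$ with the following properties and their duals.
  \begin{itemize}
    \item[(i)] If $u \in I_i(\gamma)$ is not the least element and has no immediate predecessor, then the images of the smaller elements are cofinal below $e_i(u)$.
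    \item[(ii)] If $I_i(\gamma)$ has no greatest element, its image is cofinal in $B(\gamma)$.
  \end{itemize}
  Composing $e_2$ with an automorphism of $B(\gamma)$ preserves these properties.
  So we can arrange $e_2(u_2) < e_1(u_1)$ if required.

  \medskip\noindent\textbf{Faithfulness.}
  We treat proper suprema; the argument for proper infima, including Claim 2, is dual.
  Let $u$ be a proper supremum of $N_i$, and let $w < e_i(u)$ in $C$.
  It suffices to find $u' < u$ in $C_i$ with $w \le e_i(u')$.
  Put $\gamma = \gamma(u)$.
  If $w \le c$ for some $c \in \gamma$, take $u' = c$.
  Otherwise $w \in B(\gamma)$, and there are three cases.

  \emph{Case 1: $\gamma$ is shared.}
  Claim 1 excludes (a) of Claim 2, so (b) holds.
  Moreover, $u$ has no immediate predecessor in $C_i$.
  So (i) provides $u'$ if $u \notin C_0$, and (ii) provides it if $u \in C_0$.

  \emph{Case 2: $\gamma$ is not shared and $w \in I_i(\gamma)$.}
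  Take $u' = w$.

  \emph{Case 3: $\gamma$ is not shared and $w \in I_j(\gamma)$, where $j \neq i$.}
  Then $I_i(\gamma)$ is empty, so $u \in C_0$ and (a) holds for some $\eta$.
  The equation $u = \exists \bar z\,((\eta \sqsubset u) \land \eta)$ is then an equation between $\tau_0$-instances that holds in $N_i$.
  Hence it holds in $N_j$.
  But in $C_j$ the element $w < u$ bounds all values of $\eta$ below $u$.
  So this case does not occur.
\end{proof}

\begin{theorem}[Emulation] \label{thm:emulation}
  Let $\varphi \to \psi \in L$.
  For every model $K$ of $T_L(\tau_1) \cup T_L(\tau_2)$, there is a $\tau_0$-sentence $\zeta$ such that $K \models p_{\varphi \to \zeta} \land p_{\zeta \to \psi}$.
\end{theorem}
\begin{proof}
  Suppose that $K$ is a counterexample.
  By Fact \ref{fact:recsat}, we may assume that it is countable and recursively saturated.
  Let $u_1$ be the value of $\varphi$ in $M_1$, and $u_2$ the value of $\psi$ in $M_2$.
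  We first carry out the preceding constructions so that $e_2(u_2) < e_1(u_1)$.

  \emph{Case 1: there are a $\tau_0$-formula $\eta$ and tuples $\bar a_0 \sim \bar b_0$ with $\eta(\bar a_0) \le u_1$ in $M_1$ and $u_2 < \eta(\bar b_0)$ in $M_2$.}
  Start Proposition \ref{prop:match} from these tuples.
  The two values of $\eta$ become a single element $c \in C_0$, and $e_2(u_2) < e_2(c) = e_1(c) \le e_1(u_1)$.

  \emph{Case 2: there are none.}
  Start from the empty tuples.
  Let $\eta(\bar y)$ be a $\tau_0$-formula.
  By Proposition \ref{prop:extend} (2), there is a crisp $\tau_0$-formula $\delta(\bar y)$ without parameters such that $\eta \le u_1$ implies $\delta$ in $M_1$, and $\delta$ implies $\eta \le u_2$ in $M_2$.
  The $\tau_0$-sentences
  \[
    s = \exists \bar y (\delta \land \eta), \qquad t = \forall \bar y (\delta \lor \eta)
  \]
  satisfy $s \le u_2$ and $u_1 \le t$.
  Neither can serve as $\zeta$, so $s < u_1$ and $u_2 < t$.
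  Every value of $\eta$ is at most $s$ or at least $t$.
  Since $\eta$ was arbitrary, every $c \in C_0$ satisfies
  \[
    (c < u_1 \text{ and } c \le u_2) \quad \text{or} \quad (u_1 \le c \text{ and } u_2 < c).
  \]
  If $u_1$ or $u_2$ belongs to $C_0$, taking it as $c$ gives $e_2(u_2) < e_1(u_1)$.
  Otherwise $u_1$ and $u_2$ have the same cut, and Proposition \ref{prop:amalgam} lets us require this inequality.

  In both cases, embed $C$ into $V_X$ by a map $h$ as in Proposition \ref{prop:embed}, with $E = \Q \cap (a_X,b_X)$.
  Each $h \circ e_i$ is faithful, because Proposition \ref{prop:axioms} rules out the exceptional supremum and infimum in $N_i$.
  Define a $V_X$-valued structure on $D^*$ by taking the function symbols of $\tau_i$ from $N_i$ and composing the predicates of $N_i$ with $h \circ e_i$.
  The two prescriptions agree on $\tau_0$.
  In this structure $\psi$ has value $h(e_2(u_2))$, which is smaller than the value $h(e_1(u_1))$ of $\varphi$.
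  This contradicts $\varphi \to \psi \in L$.
\end{proof}

\begin{corollary} \label{cor:cip}
  $\GI_X$ admits classicalization, and therefore enjoys CIP.
\end{corollary}
\begin{proof}
  By compactness, the sentence $\zeta$ of Theorem \ref{thm:emulation} can be taken from a finite set $H$ independent of $K$.
  Add $\top$ to $H$.
  If $K \models \varphi^\flat_\eta$, then $p_{\eta \to \zeta}$ and $p_{\zeta \to \psi}$ hold in $K$ for some $\zeta \in H$.
  By $T_L(\tau_2)$, so does $p_{\eta \to \psi}$.
  Now apply Theorem \ref{thm:transfer}.
\end{proof}

\section{The logics with DIP} \label{sec:dip}

Throughout this section, $L$ is a logic with DIP and $X = \{ i \in \{0,1\} \mid \Iso_i \in L \}$.
By Proposition \ref{prop:axioms}, $\GI_X \subseteq L$.
We shall show that DIP forces $L$ to have many models.

\subsection{Transferring classical expansions}

The first statement is the usual consequence of interpolation, in the style of Robinson's consistency theorem.

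\begin{proposition} \label{prop:robinson}
  Let $M_1$ and $M_2$ be $L$-models whose reducts to their common signature are equivalent.
  Then some $L$-model has reducts equivalent to $M_1$ and to $M_2$.
\end{proposition}
\begin{proof}
  If a sentence $\varphi$ is not true in $M_i$, then $\neg\Delta\varphi$ is.
  So it suffices to find an $L$-model of all the sentences true in $M_1$ or in $M_2$.
  If there were none, Corollary \ref{cor:basic} would give $\varphi_i$ true in $M_i$ with $\Delta\varphi_1 \to \neg\Delta\varphi_2 \in L$.
  An interpolant given by DIP is true in $M_1$, hence in $M_2$.
  Then $\neg\Delta\varphi_2$ is true in $M_2$, a contradiction.
\end{proof}

Applying this to a model and its own skeleton gives our main tool.

\begin{proposition} \label{prop:expand}
  Let $M$ be an $L$-model of signature $\tau$, and let $S$ be a classical expansion of $M^c$ by fresh symbols.
  There is an $L$-model $N$ for $\tau$ and the fresh symbols such that:
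  \begin{enumerate}
    \item the $\tau$-reduct $N_0$ of $N$ is equivalent to $M$;
    \item the fresh predicates are crisp in $N$;
    \item $N_0^c$, expanded by the fresh symbols, satisfies the same classical sentences as $S$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Expand $M$ by defining each $p_\alpha$ as $\Delta\alpha$.
  This expansion and the two-valued model $S$ are $L$-models with the same reduct $M^c$ to their common signature.
  Apply Proposition \ref{prop:robinson}.
  The definitions of the $p_\alpha$ remain true, and so do the sentences $\forall \bar x (Z(\bar x) \lor \neg Z(\bar x))$ for the fresh predicates $Z$.
\end{proof}

We call the passage from $S$ to $N$ a \emph{transfer}.
It preserves every first-order statement built from the fresh symbols and from comparisons between values of $\tau$-formulae.

\begin{corollary} \label{cor:union}
  Let $M$ be an $L$-model and $\alpha_1,\dots,\alpha_k$ formulae of its signature.
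  Some $L$-model has a reduct equivalent to $M$ and a unary predicate whose range is the union of the ranges of $\alpha_1,\dots,\alpha_k$.
\end{corollary}
\begin{proof}
  Assume that the domain $D$ is countably infinite.
  Choose a surjection from $D$ onto the set of pairs $(i,\bar a)$, where $\bar a$ is a tuple of arguments for $\alpha_i$.
  Let $Z_i(d,\bar a)$ mean that $d$ is sent to $(i,\bar a)$, and transfer.
  It remains true that each $d$ is related to some pair, that all pairs related to $d$ give the same value $\alpha_i(\bar a)$, and that each pair is related to some $d$.
  So $\bigvee_i \exists \bar x (Z_i(z,\bar x) \land \alpha_i(\bar x))$ defines the required predicate.
\end{proof}

\begin{proposition} \label{prop:pull}
  Let $M$ be an $L$-model of signature $\{P\}$, with $P$ unary, and let $M'$ be any model.
  Assume that both have countably infinite domains.
  If there is a faithful embedding $h \colon C_{M'} \to C_M$ whose values lie in the range of $P$, then $M'$ is an $L$-model.
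\end{proposition}
\begin{proof}
  We may assume that the domains coincide and the signatures are disjoint.
  Expand $M^c$ by the functions of $M'$ and, for each formula $\beta$ in the signature of $M'$, by the relation
  \[
    Z_\beta(\bar d,e) \iff P(e) = h(\beta(\bar d)).
  \]
  Transfer to obtain $N$.
  In $N$, each set $\{ P(e) \mid Z_\beta(\bar d,e) \}$ is still a singleton.
  Its element $v_\beta(\bar d)$ is the value of $\exists y (Z_\beta(\bar d,y) \land P(y))$.
  The maps $v_\beta$ respect terms, $\bot$, and the connectives, since these facts are expressed by comparisons between values of $P$, $\bot$, and $\top$.

  For the existential quantifier, put $u = v_{\exists y \beta}(\bar d)$.
  Before the transfer, faithfulness shows that $u$ is an upper bound of the values $v_\beta(\bar d,e)$, and that one of the following holds:
  \begin{itemize}
    \item $u = v_\beta(\bar d,e)$ for some $e$;
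    \item $u$ is the supremum of the values of $P$ below $u$, and each of these values is below some $v_\beta(\bar d,e)$.
  \end{itemize}
  The assertion that $P(x)$ is the supremum of the values of $P$ below it is expressed by the $\{P\}$-formula $P(x) \sqsubseteq \exists y ((P(y) \sqsubset P(x)) \land P(y))$.
  So all these statements hold in $N$ as well, and there they imply $u = \sup_e v_\beta(\bar d,e)$.
  The universal quantifier is treated dually.

  Let $\beta^*$ be obtained from $\beta$ by substituting $\exists y (Z_{R(\bar x)}(\bar x,y) \land P(y))$ for each predicate symbol $R$.
  By induction, $\beta^*(\bar d) = v_\beta(\bar d)$ in $N$.
  If $\lambda \in L$ is a sentence in the signature of $M'$, then $\lambda^* \in L$, so $v_\lambda = 1$ in $N$.
  This statement also holds before the transfer.
  Thus $h(\lambda) = 1$, and $\lambda$ is true in $M'$.
\end{proof}

\subsection{Constructing a self-dense set of values}

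For a unary predicate $P$, let $E_P$ be the set of its values other than $0$ and $1$.
Suppose that a crisp formula $\delta(x)$ expresses $P(x) \in E$, where $E \subseteq E_P$.
Then $P(x) \in \partial E$ is expressed by the conjunction of $\delta(x)$ with
\begin{gather*}
  P(x) \sqsubseteq \exists y \bigl( \delta(y) \land (P(y) \sqsubset P(x)) \land P(y) \bigr), \\
  \forall y \bigl( \delta(y) \land (P(x) \sqsubset P(y)) \to P(y) \bigr) \sqsubseteq P(x).
\end{gather*}
Hence, for each $n$, one crisp $\{P\}$-formula expresses $P(x) \in \partial^n E_P$ in all models.
Likewise, a set of sentences expresses that $\partial^n E_P$ is $X$-spread.

\begin{proposition} \label{prop:rank}
  Suppose that some $L$-model has at least four values.
  Then, for every $n$, there is an $L$-model in which $\partial^n E_P$ is $X$-spread.
\end{proposition}
\begin{proof}
  We use induction on $n$.

  \medskip\noindent\textbf{The case $n = 0$.}
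  Naming two values by letters, we obtain an $L$-model with $0 < r_1 < r_2 < 1$.
  All models of a single letter $r$ in which $0 < r < 1$ are equivalent.
  So Proposition \ref{prop:robinson} combines a model with $0 < r_1 < \dots < r_k < 1$ and a model with $0 < r_k < r_{k+1} < 1$.
  Thus there are such sequences of every finite length.
  By Corollary \ref{cor:union} and compactness, $E_P$ is infinite in some $L$-model.

  If $0 \notin X$, an $L$-model refuting $\Iso_0$ has $\inf E_P = 0$.
  If $1 \notin X$, an $L$-model refuting $\Iso_1$ has $\sup E_P = 1$.
  Rename the predicates of these models apart.
  All models of the empty signature are equivalent, so Proposition \ref{prop:robinson} combines them.
  Finally apply Corollary \ref{cor:union}.

  \medskip\noindent\textbf{From $n$ to $n+1$.}
  Take an $L$-model with an $\omega$-saturated skeleton in which $F = \partial^n E_P$ is $X$-spread.
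  By saturation, whenever an interval with endpoints in the chain contains infinitely many elements of $F$, these elements contain a copy of $\Q$.

  Call $[a,b]$ \emph{large} if $a,b \in F$ and $F \cap [a,b]$ is infinite.
  There are infinitely many pairwise disjoint large intervals.
  Extend them to a maximal such family $\mathcal{J}$.
  Suppose that $0 \notin X$ and $c \in F$.
  There is a large interval below $c$, so by maximality some member of $\mathcal{J}$ begins at a point $a < c$.
  The same argument gives a member beginning below $a$, and by disjointness this member lies entirely below $c$.
  Dually, if $1 \notin X$, some member lies entirely above $c$.

  For each $J \in \mathcal{J}$, choose a nonempty set $S_J \subseteq F$ without a least or greatest element, lying between two elements of $F$ that are strictly inside $J$.
  Choose a surjection $d \mapsto J_d$ from the domain onto $\mathcal{J}$.
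  Expand the skeleton by
  \[
    Y(d,e) \iff P(e) \in J_d, \qquad Z(d,e) \iff P(e) \in S_{J_d},
  \]
  and transfer.
  In the resulting model $N$, write $F$ again for $\partial^n E_P$.
  Let $a_d$ and $b_d$ be the least and greatest elements of $\{ P(e) \mid Y(d,e) \}$, and let $S_d = \{ P(e) \mid Z(d,e) \}$.
  The following properties have been transferred.
  \begin{itemize}
    \item $S_d$ is a nonempty subset of $F$ without a least or greatest element. It lies between two values strictly inside $[a_d,b_d]$.
    \item For any $d$ and $d'$, either $(a_d,b_d,S_d) = (a_{d'},b_{d'},S_{d'})$, or $b_d < a_{d'}$, or $b_{d'} < a_d$.
    \item There are infinitely many intervals $[a_d,b_d]$. They occur below every element of $F$ if $0 \notin X$, and above every element of $F$ if $1 \notin X$.
  \end{itemize}
  Define
  \[
    R^+(z) = \exists x (Z(z,x) \land P(x)), \qquad R^-(z) = \forall x (Z(z,x) \to P(x)).
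  \]
  Then $R^+(d) = \sup S_d$ and $R^-(d) = \inf S_d$ lie in the open interval $(a_d,b_d)$.
  The ranges of $R^+$ and $R^-$ are $X$-spread.

  We claim that interpreting a unary symbol $R$ by $R^+$ or by $R^-$ gives equivalent $\{R\}$-models.
  Let $C^\pm$ be obtained from $C_N$ by deleting, from each $(a_d,b_d)$, all elements except $R^\pm(d)$.
  If a subset of $C^\pm$ has a supremum or infimum in $C_N$ that lies in $(a_d,b_d)$, then the subset meets this interval, and that supremum or infimum is $R^\pm(d)$.
  Hence all values of $\{R\}$-formulae under the respective interpretation lie in $C^\pm$.
  The map sending each $R^+(d)$ to $R^-(d)$ and fixing all other elements is an isomorphism from $C^+$ onto $C^-$.
  This proves the claim.

  Now apply Proposition \ref{prop:robinson} to two copies of $N$.
  The first has signature $\{P,R\}$ and interprets $R$ by $R^+$.
  The second has signature $\{P',R\}$, interprets $P'$ by $P$, and interprets $R$ by $R^-$.
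  In the resulting model, $E_R$ is $X$-spread, and each $u \in E_R$ satisfies
  \[
    u = \sup\{ e \in \partial^n E_P \mid e < u \} = \inf\{ e \in \partial^n E_{P'} \mid e > u \}.
  \]
  Let $E = E_P \cup E_{P'} \cup E_R$.
  For $j \le n$, the set $\partial^j E$ contains both $\partial^n E_P$ and $\partial^n E_{P'}$.
  Induction on $j$ therefore gives $E_R \subseteq \partial^j E$ for all $j \le n+1$.
  So $\partial^{n+1} E$ is $X$-spread.
  By Corollary \ref{cor:union}, we may assume that $E$ comes from a single unary predicate.
\end{proof}

\begin{proposition} \label{prop:perfect}
  Suppose that some $L$-model has at least four values.
  Then there is an $L$-model in which $E_P$ is self-dense and $X$-spread, and in which $P$ also takes the values $0$ and $1$.
\end{proposition}
\begin{proof}
  For a crisp binary predicate $Y$, write $E(d) = \{ P(e) \mid Y(d,e) \}$.
  Fix $n$ and take the model of Proposition \ref{prop:rank}.
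  Choose $Y$ so that the sets $E(d)$ are exactly $E_P, \partial E_P, \dots, \partial^n E_P$, and transfer.
  We obtain an $L$-model with the following properties:
  \begin{itemize}
    \item $Y$ is crisp, and every $E(d)$ is an $X$-spread subset of $E_P$;
    \item there are $d_0,\dots,d_n$ with $E(d_i) \subseteq \partial E(d_{i+1})$ for all $i < n$.
  \end{itemize}
  The relation $E(z) \subseteq \partial E(z')$ is expressed by a single crisp $\{P,Y\}$-formula.
  By compactness, applied to skeletons, some $L$-model has the first property together with an infinite sequence $d_0,d_1,\dots$ as in the second.

  Expand its skeleton by $U = \{d_0,d_1,\dots\}$, and transfer once more.
  In the new model $U$ is nonempty, and for every $d \in U$ there is $d' \in U$ with $E(d) \subseteq \partial E(d')$.
  Hence $\bigcup_{d \in U} E(d)$ is self-dense and $X$-spread.
  Apply Corollary \ref{cor:union} to the formulae $\bot$, $\top$, and $P(x) \land \exists z (U(z) \land Y(z,x))$.
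\end{proof}

\begin{theorem} \label{thm:only}
  $L$ is $\CL$, $\G_3$, or $\GI_X$.
\end{theorem}
\begin{proof}
  We use Corollary \ref{cor:basic} throughout.
  If all $L$-models are two-valued, then $L = \CL$.

  Suppose that the greatest number of values of an $L$-model is three.
  Then $\G_3 \subseteq L$.
  Name the middle value of a three-valued $L$-model by a letter, and apply Corollary \ref{cor:union} to get a predicate taking all three values.
  By Proposition \ref{prop:pull}, every countably infinite model with at most three values is an $L$-model.
  So $L = \G_3$.

  Otherwise, let $M$ be a countably infinite $L$-model as in Proposition \ref{prop:perfect}, and let $M'$ be any countably infinite $\GI_X$-model.
  By Propositions \ref{prop:embed} and \ref{prop:axioms}, there is a faithful embedding $C_{M'} \to C_M$ with values in $E_P \cup \{0,1\}$.
  By Proposition \ref{prop:pull}, $M'$ is an $L$-model.
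  Thus $L \subseteq \GI_X$, and equality follows.
\end{proof}

\section{Failure of LIP and the classification} \label{sec:class}

Unlike the translations of \cite{Sat25}, ours do not keep track of polarities.
The next result shows that this loss is unavoidable.

\begin{theorem} \label{thm:lyndon}
  $\GI_X$ does not enjoy LIP.
\end{theorem}
\begin{proof}
  Let $P,Q,P',Q'$ be unary predicate symbols and $p,q,r,s$ letters.
  Abbreviate $(P'(x) \sqsubseteq P'(y)) \land (Q'(x) \sqsubseteq Q'(y))$ by $x \trianglelefteq y$, and put
  \begin{align*}
    \varphi ={} & \forall x \forall y (x \trianglelefteq y \lor y \trianglelefteq x) \land (r \sqsubseteq \exists x P'(x)) \land (s \sqsubseteq \exists x Q'(x)) \\
                & \land \forall x \bigl( (P'(x) \sqsubseteq P(x)) \land (Q'(x) \sqsubseteq Q(x)) \bigr), \\
    \psi ={}    & (p \sqsubset r) \land (q \sqsubset s) \to \exists x \bigl( (p \sqsubset P(x)) \land (q \sqsubset Q(x)) \bigr).
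  \end{align*}
  Both sentences are crisp.
  If $\varphi$ is true, $p < r$, and $q < s$, then there are $d$ and $e$ with $p < P'(d)$ and $q < Q'(e)$.
  The $\trianglelefteq$-greater of the two witnesses the conclusion of $\psi$.
  So $\varphi \to \psi \in \G$.
  Suppose that it has a Lyndon interpolant $\chi$ in $\GI_X$.
  Then $\chi$ contains only $P,Q,r,s$, and $P$ and $Q$ occur in it only positively.

  Fix reals $1/3 < a < r < b < s < 2/3$.
  We define two $V_X$-valued structures $M$ and $N$ with domain $(0,1)$.
  In both, the letters $r$ and $s$ denote the reals $r$ and $s$, and $P(t) = a + t(r-a)$.
  In $M$ we put $Q(t) = b + t(s-b)$, and in $N$ we put $Q(t) = s - t(s-b)$.
  Setting $P' = P$ and $Q' = Q$ makes $\varphi$ true in $M$, so $\chi = 1$ in $M$.
  Setting $p = P(1/2)$ and $q = Q(1/2)$ gives $\psi = 0$ in $N$, so $\chi = 0$ in $N$.

  Call the following \emph{expressions}:
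  \begin{itemize}
    \item the constants $0,a,r,b,s,1$;
    \item combinations of atoms $P(x_i)$ by $\land$ and $\lor$, whose values lie in $(a,r)$;
    \item combinations of atoms $Q(x_i)$ by $\land$ and $\lor$, whose values lie in $(b,s)$.
  \end{itemize}
  Two constants, or two expressions of different kinds, compare in the same way under every assignment in both structures.
  We show by simultaneous induction on formulae in $P,Q,r,s$ that:
  \begin{itemize}
    \item[(+)] if $P$ and $Q$ occur only positively, the formula equals an expression, the same in $M$ and $N$;
    \item[($-$)] if they occur only negatively, it equals a constant, the same in $M$ and $N$.
  \end{itemize}
  The cases of atoms, $\land$, $\lor$, and $\Delta$ follow from the observation on comparisons.
  In an implication, one side is a constant by the induction hypothesis.
  So the implication is always $1$ or always equal to its consequent, which is a constant in case $(-)$.
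  A quantifier leaves a constant unchanged.
  An expression in $P$ is monotone and continuous in $P(x)$, and $P$ has range $(a,r)$ in both structures.
  So $\exists x$ replaces $P(x)$ by $r$, and $\forall x$ replaces it by $a$.
  The result simplifies to an expression.
  The same argument applies to $Q$, with $s$ and $b$.

  By $(+)$, the sentence $\chi$ has the same value in $M$ and $N$, a contradiction.
\end{proof}

\begin{proposition} \label{prop:three}
  $\G_3$ enjoys DIP but not CIP.
\end{proposition}
\begin{proof}
  The implication $p \land \neg\Delta p \to q \lor \neg q$ belongs to $\G_3$, and both sides have value $1/2$ when $p = q = 1/2$.
  A sentence without predicate symbols is crisp, so there is no interpolant.

  For DIP, attach two classical predicate symbols $P^1$ and $P^0$ to each $P$.
  A classical structure for them determines a three-valued structure: $P$ is $1$ where $P^1$ holds, $0$ where $P^0 \land \neg P^1$ holds, and $1/2$ elsewhere.
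  By induction, for each formula $\alpha$ and each value $v$, a classical formula in the corresponding symbols says that $\alpha$ has value $v$.
  If $\Delta\varphi \to \psi \in \G_3$, then ``$\varphi$ has value $1$'' classically implies ``$\psi$ has value $1$''.
  Take a classical interpolant, and substitute $\Delta P$ for $P^1$ and $\neg P$ for $P^0$.
  The result is an interpolant as required by DIP.
\end{proof}

\begin{theorem} \label{thm:main}
  The logics with CIP are exactly $\CL$ and the four logics $\GI_X$.
  The logics with DIP are exactly these five and $\G_3$.
  The only logic with LIP is $\CL$.
\end{theorem}
\begin{proof}
  Theorem \ref{thm:only} leaves six candidates for each property.
  In $\CL$ the operator $\Delta$ can be erased, so Fact \ref{fact:craig} applies.
  The other five candidates are decided by Corollary \ref{cor:cip}, Theorem \ref{thm:lyndon}, and Proposition \ref{prop:three}.
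\end{proof}

All auxiliary symbols in our proofs are predicate symbols.
So Theorem \ref{thm:main} also holds when the language has no function symbols.
Finally, we read off the answer for G\"odel sets.
Conditions of this kind on the endpoints are familiar from the study of axiomatizability \cite{BPZ07,BP19}.

\begin{corollary}
  For a G\"odel set $V$, the logic $\G_V$ enjoys CIP iff either $V = \{0,1\}$, or $V$ is uncountable and each of $0$ and $1$ is an isolated point or a condensation point of $V$.
\end{corollary}
\begin{proof}
  We may assume that $V \neq \{0,1\}$, so that $\G_V \neq \CL$.
  Let $X$ be the set of those $i \in \{0,1\}$ that are isolated in $V$.
  Then $\GI_X \subseteq \G_V$.
  By Theorem \ref{thm:main}, $\G_V$ enjoys CIP iff equality holds.

  Suppose that equality holds.
  A single crisp sentence says that $E_P$ is self-dense and $X$-spread, since a self-dense set is automatically infinite.
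  This sentence is true in some $V_X$-valued structure, and hence in some $V$-valued one.
  The closure of $E_P$ there is a nonempty perfect subset of $V$ containing each $i \in \{0,1\} \setminus X$.
  All its points are condensation points of $V$, which gives the stated condition.

  Conversely, assume the condition.
  The set $W$ of condensation points of $V$ is nonempty and perfect.
  All but countably many of its points are limits of $W$ from both sides, and each nonempty relatively open subset of $W$ is uncountable.
  So there is a countable set $E$ of such points that is dense in $W$.
  This set is self-dense and $X$-spread.
  By Propositions \ref{prop:embed} and \ref{prop:axioms}, the chain of every countable $\GI_X$-model embeds faithfully into $V$.
  Hence $\G_V \subseteq \GI_X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Hor69} A. Horn. Logic with truth values in a linearly ordered Heyting algebra. \emph{Journal of Symbolic Logic}, 34, 1969.

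\bibitem{Baa96} M. Baaz. Infinite-valued G\"odel logics with 0-1-projections and relativizations. In \emph{G\"odel '96}, Lecture Notes in Logic 6, 1996.

\bibitem{BPZ07} M. Baaz, N. Preining, and R. Zach. First-order G\"odel logics. \emph{Annals of Pure and Applied Logic}, 147:23--47, 2007.

\bibitem{BP19} M. Baaz and N. Preining. On the classification of first order G\"odel logics. \emph{Annals of Pure and Applied Logic}, 170, 2019.

\bibitem{Mak77} L. L. Maksimova. Craig's theorem in superintuitionistic logics and amalgamable varieties of pseudo-Boolean algebras. \emph{Algebra and Logic}, 16, 1977.

\bibitem{BV99} M. Baaz and H. Veith. Interpolation in fuzzy logic. \emph{Archive for Mathematical Logic}, 38, 1999.

\bibitem{MOU13} G. Mints, G. Olkhovikov, and A. Urquhart. Failure of interpolation in constant domain intuitionistic logic. \emph{Journal of Symbolic Logic}, 78, 2013.

\bibitem{OB24} G. Olkhovikov and G. Badia. Craig interpolation theorem fails in bi-intuitionistic predicate logic. \emph{Review of Symbolic Logic}, 17, 2024.

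\bibitem{AB17} J. P. Aguilera and M. Baaz. Ten problems in G\"odel logic. \emph{Soft Computing}, 21(1), 2017.

\bibitem{BGG18} M. Baaz, M. Gehrke, and S. van Gool. An interpolant in predicate G\"odel logic. arXiv:1803.03003, 2018.

\bibitem{BL20} M. Baaz and A. Lolic. First-order interpolation derived from propositional interpolation. arXiv:2002.05404, 2020.

\bibitem{KPT23} S. M. A. Khatami, M. Pourmahdian, and N. R. Tavana. The Craig interpolation property in first-order G\"odel logic. arXiv:2309.10860, 2023.

\bibitem{Sat25} Y. Sato. Uniform Lyndon interpolation for the pure logic of necessitation with a modal reduction principle. arXiv preprint, March 2025.

\bibitem{Haj98} P. H\'ajek. \emph{Metamathematics of Fuzzy Logic}. Kluwer, 1998.

\bibitem{HC06} P. H\'ajek and P. Cintula. On theories and models in fuzzy predicate logics. \emph{Journal of Symbolic Logic}, 71, 2006.

\bibitem{Cra57} W. Craig. Linear reasoning. A new form of the Herbrand--Gentzen theorem. \emph{Journal of Symbolic Logic}, 22, 1957.

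\bibitem{Lyn59} R. C. Lyndon. An interpolation theorem in the predicate calculus. \emph{Pacific Journal of Mathematics}, 9, 1959.

\bibitem{Wer21} C. Wernhard. Craig interpolation with clausal first-order tableaux. \emph{Journal of Automated Reasoning}, 65, 2021.

\bibitem{BS76} J. Barwise and J. Schlipf. An introduction to recursively saturated and resplendent models. \emph{Journal of Symbolic Logic}, 41, 1976.

\end{thebibliography}

\end{document}
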